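# Stokes Matrices of the Quantum K-Theory of Projective Spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Stokes matrices, for $q\to1$, of the $q$-difference equation of the quantum K-theory of $\mathbf{CP}^d$. The result holds for every $d$, for every level $0\le\ell\le d+1$, with or without torus action, and for small non-real values of the Novikov variable. We prove that the formal solutions are Borel summable. The Stokes matrix is the Gram matrix of a full exceptional collection for an explicit integral deformation of the Euler form. Its constant term is the Stokes matrix of quantum cohomology.

## 1. Introduction

In this paper we lift to quantum K-theory the identity between Stokes matrices and Gram matrices for the projective space $\mathbf{CP}^d$.

Dubrovin [Du] conjectured that the Stokes matrix of a Fano variety with semisimple quantum cohomology is the matrix $\chi(E_i,E_j)$ of a full exceptional collection. Guzzetti [Gu] proved this for $\mathbf{CP}^d$. With $k=d+1$, he showed that a braid and a change of signs bring the Stokes matrix of
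$$(z\partial_z)^k\varphi=(kz)^k\varphi \tag{1}$$
to the "canonical form"
$$\chi(\mathcal O(a),\mathcal O(b))=\binom{k-1+b-a}{k-1},\qquad 0\le a,b\le k-1 .$$

The central connection matrix was later identified in [GGI], [CDG], and the theorem was made torus equivariant in [TV], [CV]. It has been extended to Grassmannians [Ue], [GGI], [CDG], toric Fano varieties [FZ], quadrics [HK], del Pezzo surfaces [HKLS1] and Milnor hypersurfaces [HKLS2].

All these results concern differential equations. Quantum K-theory replaces (1) by the equation [GL]
$$(1-\sigma)^kf=Qf,\qquad (\sigma f)(Q)=f(qQ).$$
It degenerates to (1) when $q\to1$ and $Q$ is of order $(1-q)^k$. This confluence is studied in [Ro], [MR].

Here we keep $Q=e^{2\pi iu}$ *fixed* and let $\hbar=\log q$ tend to $0$. There are again $k$ formal solutions, but their Stokes phenomenon now involves infinitely many exponentials, produced by
$$X_1=e^{4\pi^2u/\hbar},\qquad X_2=e^{4\pi^2(1-u)/\hbar},\qquad \tilde q=X_1X_2 .$$

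Our main result (Theorems 1 and 2) is that the Stokes matrix is still the Gram matrix of an exceptional collection, for a deformed Euler form. The braid which reduces its constant term to canonical form reduces the whole matrix to
$$\chi\Big(\mathbf{CP}^{k-1},\ H^{b-a}\,\frac{(\tilde qH;\tilde q)_\infty^k}{(\tilde qH^{-1};\tilde q)_\infty^k}\ I_0(\tilde q^{\,k-1-a}X_1)\ I_k(\tilde q^{\,b}X_2)\Big)\ \in\ \mathbf Z[[X_1,X_2]].$$
Here $H=\mathcal O(1)$, and $I_r$ is the $q$-hypergeometric series (5) below. Guzzetti's theorem is the term $X_1=X_2=0$. We work throughout with a level and with torus weights, so the constant term also contains the equivariant Gram matrices of [TV], [CV].

Several ideas come from earlier work.

- The use of the translates of one Mellin–Barnes integral, and of the binomial relation between them, follows [Gu].
- The factorization of integrals of Faddeev's function into $q$-series and $\tilde q$-series is from [BDP], [GK1]. The first of these treats $\mathbf{CP}^1$ at a physical level of rigour.
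- Our matrix has the shape of the three-dimensional index of [DGG]. That such indices are Stokes matrices was conjectured for knots in [GGM].
- Borel summability is known for Faddeev's function itself [GK2] and for the knots $4_1$ and $5_2$ [FW].

To my knowledge, the Stokes matrices of the quantum K-theory of $\mathbf{CP}^d$ have not been computed before. We prove nothing for $Q$ far from $0$, nor about Dubrovin's conjecture for other varieties.

## 2. The $q$-difference equation of $\mathbf{CP}^{k-1}$

Fix $k\ge2$, a level $0\le\ell\le k$, and weights $\alpha_1,\dots,\alpha_k\in\mathbf C$ with $\sum\alpha_i=0$ and $|\alpha_i|\le1/100$. The case of the Introduction is $\ell=0$, $\alpha=0$. We write
$$\hbar=2\pi i\tau,\quad q=e^\hbar,\quad Q=e^{2\pi iu},\quad t_i=e^{2\pi i\alpha_i},\quad (x;q)_n=\prod_{j=0}^{n-1}(1-q^jx).$$
Then $\sigma f(u)=f(u+\tau)$. The equation is
$$P(\sigma)f=Qf,\qquad P(x)=(-x)^{-\ell}\prod_{i=1}^k(1-q^{\alpha_i}x). \tag{2}$$
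Its solutions at $Q=0$ are given by the series
$$J(x)=\sum_{m\ge0}\frac{Q^m}{P(qx)P(q^2x)\cdots P(q^mx)},\qquad (P(\sigma)-Q)\,Q^wJ(q^w)=P(q^w)\,Q^w. \tag{3}$$
For $\ell=0$ this is the $J$-function of [GL]. For general $\ell$ it is the $I$-function of level $\ell$ of [RZ], up to rescaling $Q$ by a sign and a power of $q$.

A star denotes the substitution $(\hbar,\alpha)\mapsto(-\hbar,-\alpha)$. Since $P^*=P$, the equation $(2)^*$ is $P(\sigma^{-1})h=Qh$. Define
$$B(h,f)=\sum_{m,n}b_{mn}\,h(u-m\tau)f(u+n\tau),\qquad \sum_{m,n} b_{mn}x'^{\,m}x^n=x'\,\frac{P(x)-P(x')}{x-x'} .$$

**Lemma 1:** *If $f$ solves (2) and $h$ solves $(2)^*$, then $B(h,f)$ is $\sigma$-invariant and equals $B^*(f,h)$. If $h_1,\dots,h_k$ solve $(2)^*$ and the matrix $(h_i(u-m\tau))_{1-\ell\le m\le k-\ell}$ is invertible, there are unique solutions $f_j$ of (2) with $B(h_i,f_j)=\delta_{ij}$.*

**Proof:** The shift $\sigma$ multiplies the symbol of $B$ by $x/x'$. Hence $\sigma B(h,f)=B^*(f,h)$, and
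$$\sigma B(h,f)-B(h,f)=h\,(P(\sigma)-Q)f-f\,(P(\sigma^{-1})-Q)h=0 .$$
The indices of $b_{mn}$ range over $1-\ell\le m\le k-\ell$ and $-\ell\le n<k-\ell$. This matrix consists of two anti-triangular blocks. Their anti-diagonal entries are, up to sign, the extreme coefficients $\pm1$ of $P$.

Thus, along each progression $u+\tau\mathbf Z$, the form $B$ is a constant perfect pairing between two $k$-dimensional spaces of solutions. We take for $f_j$ the dual basis. $\square$

We now describe the deformed Euler form. Let $\mathcal R=\mathbf Z[t_1^{\pm1},\dots,t_k^{\pm1}]/(t_1\cdots t_k-1)$. The equivariant K-group of $\mathbf{CP}^{k-1}$ is
$$K=\mathcal R[H^{\pm1}]\Big/\prod_i(1-t_iH^{-1}).$$
Dualization inverts $H$ and the $t_i$, and is denoted by a bar. We put $A^\dagger=\bar A^T$ for matrices. The Euler form is $\chi(E,F)=\chi(\bar EF)$, where
$$\chi(F(H))=-\sum_{\xi\in\{t_i^{-1}\}}\operatorname{Res}\ \frac{F(\xi^{-1})}{\prod_i(1-t_i\xi)}\frac{d\xi}{\xi}. \tag{4}$$
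Put
$$\Lambda_n=\prod_{i=1}^k(\tilde q\,t_i^{-1}H;\tilde q)_n,\qquad I_r(X)=\sum_{n\ge0}\frac{\big((-H)^n\tilde q^{\,n(n-1)/2}\big)^r}{\Lambda_n}\,X^n . \tag{5}$$
The bar does not act on $X_1,X_2,\tilde q$.

**Definition:** The *deformed Euler form* $\chi_{\tilde q}$ is the sesquilinear form on $K$ whose matrix in the basis $\mathcal O,\dots,\mathcal O(k-1)$ is
$$G_{ab}=\chi\Big(H^{b-a}\,\frac{\Lambda_\infty}{\bar\Lambda_\infty}\ I_\ell(\tilde q^{\,k-1-a}X_1)\ I_{k-\ell}(\tilde q^{\,b}X_2)\Big),\qquad 0\le a,b\le k-1. \tag{6}$$

These series belong to $\mathcal R[[X_1,X_2]]$ and converge near the origin. At the origin $\chi_{\tilde q}=\chi$.

## 3. Formal solutions and asymptotic behaviour

Fix $\delta>0$. From now on we assume
$$\delta\le\Re u\le1-\delta,\qquad |\Re u-\tfrac12|\ge\delta,\qquad \Im u\ \text{ sufficiently large in terms of }k,\delta . \tag{7}$$
In other words, $Q$ is small and its argument stays away from $0$ and $\pi$. The condition on the argument makes the real $\hbar$-axis an admissible line.

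Let $\epsilon=\delta/(8\Im u)$. For small $|\hbar|$ we use the sectors
$$\mathcal S_L=\{-\epsilon\le\arg\hbar\le\pi+\epsilon\},\qquad \mathcal S_R=-\mathcal S_L,$$
$$\mathcal N=\{|\arg\hbar|\le\tfrac{2\pi}5\}\cup\{|\arg\hbar-\pi|\le\tfrac{2\pi}5\}.$$
By the choice of $\epsilon$, with $c=2\pi^2\delta$ we have
$$|X_2|\le e^{-c/|\hbar|}\ \text{ for }\ \tfrac\pi2\le\arg\hbar\le\pi+\epsilon,\qquad |X_1|\le e^{-c/|\hbar|}\ \text{ for }\ \pi-\epsilon\le\arg\hbar\le\tfrac{3\pi}2. \tag{8}$$
All estimates for $\hbar\to0$ will be locally uniform in $u$.

We recall the properties of Faddeev's function ([Fa], and [AK, Appendix A] after a linear change of variable). For $\Re\tau>0$ and $-1-\Re\tau<\Re s<0$ it is
$$\phi(s)=\exp\int_{\mathbf R+i0}\frac{e^{sv}}{(1-e^{-v})(1-e^{-\tau v})}\frac{dv}v . \tag{9}$$
It extends meromorphically to $s\in\mathbf C$ and $\tau\notin(-\infty,0]$, with poles at $m\tau+n$ for $m,n\ge0$. Put
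$$s=\tau w,\qquad x=q^w,\qquad \xi=e^{2\pi iw},\qquad g=e^{\pi iw(\tau w+\tau+1)} .$$
Then
$$\phi(s)=\frac{(qx;q)_\infty}{(\xi;\tilde q)_\infty}\quad(\Re\hbar<0),\qquad \phi(s)=\frac{(\tilde q^{-1}\xi;\tilde q^{-1})_\infty}{(x;q^{-1})_\infty}\quad(\Re\hbar>0), \tag{10}$$
$$\phi(s)\,\phi(-1-\tau-s)=\kappa/g,\qquad \kappa=e^{-\pi i(1+3\tau+\tau^2)/6\tau}. \tag{11}$$

Let $\gamma(w)=\phi(\tau w)/\phi_0$, where the constant $\phi_0$ is chosen so that $\gamma$ has residue $-1$ at $w=0$. Letting $s\to0$ in (11) gives $4\pi^2\tau\phi_0^2=\kappa$. Our integrand is
$$\Phi(w)=g^\ell\prod_{i=1}^k\gamma(w+\alpha_i).$$
With $\tilde P(\xi)=(-\xi)^{-\ell}\prod_i(1-t_i\xi)$, formula (10) gives
$$\Phi(w+1)=\frac{\Phi(w)}{P(qx)},\qquad \Phi(w+\tfrac1\tau)=\frac{\Phi(w)}{\tilde P(\tilde q^{-1}\xi)}. \tag{12}$$

The next lemma is a uniform version of the $q$-Stirling formula [Mo]. Lemmas 2, 3 and 4 are proved in Appendix 1.

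**Lemma 2:** *For $\hbar\in\mathcal N$ and $|\hbar w|\le1$ we have $\gamma(w)=\Gamma(-w)\,\hbar^{-w}e^{\Psi(\hbar w,\hbar)}$, where $\Psi(y,\hbar)$ is holomorphic in $y$. Put $L(y)=\log\frac{e^y-1}y$. Uniformly in $|y|\le1$, and on both components of $\mathcal N$,*
$$\Psi\sim-\frac1\hbar\int_0^yL-\frac12L(y)-\sum_{n\ge1}\frac{B_{2n}}{(2n)!}\,\hbar^{2n-1}\big(L^{(2n-1)}(y)-L^{(2n-1)}(0)\big).$$

For $a\in\mathbf Z$ put
$$u_a=u+k-\ell-1-a,\qquad \log\lambda_a=\frac{2\pi i}k\Big(u_a+\frac\ell2\Big),\qquad \omega_a=\Im\log\lambda_a,\qquad \nu=(2\pi\hbar)^{\frac{1-k}2}.$$
Thus $|\lambda_a|=|Q|^{1/k}$ is small, and $\omega_{a+1}=\omega_a-2\pi/k$. By Lemma 2, with $y=\hbar w$ and $\lambda=\lambda_a$,
$$\Phi(w)e^{2\pi iu_aw}=\prod_i\Gamma(-w-\alpha_i)\ (\lambda/\hbar)^{kw}\,e^{\rho(y,\hbar)/\hbar}. \tag{13}$$
Here $\rho$ has an asymptotic expansion in powers of $\hbar$, uniformly for $|y|\le3/4$, and
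$$\rho(y,0)=\tfrac\ell2y^2-k\int_0^yL=O(y^2).$$

By Stirling's formula the exponential part of (13) is $e^{W(y)/\hbar}$, where
$$W(y)=ky-ky\log(-y/\lambda)+\rho(y,0).$$
This function has a nondegenerate critical point $y(\lambda)=-\lambda+O(\lambda^2)$, with critical value $V(\lambda)=-k\lambda+O(\lambda^2)$.

The *formal solution* is the formal steepest descent expansion, at this point, of $\frac\nu{2\pi i}\int\Phi(w)e^{2\pi iu_aw}dw$. It has the form
$$\hat f(\lambda)=\lambda^{\frac{1-k}2}\,e^{V(\lambda)/\hbar}\sum_{n\ge0}c_n(\lambda)\hbar^n,\qquad c_0=k^{-1/2}+O(\lambda).$$
The $c_n$ are single valued on a punctured disc. In particular
$$\hat f(\lambda_{a-k})=(-1)^{k-1}\hat f(\lambda_a). \tag{14}$$
That these series satisfy (2) follows from Lemma 4 below.

We write $\oint$ for $\frac1{2\pi i}\int_{|w|=1/10}$. For $\hbar\in\mathcal N$ put
$$h_a=-\nu\oint\Phi(w)\,e^{2\pi iu_aw}J(q^w)\,dw .$$
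Both $\Phi P(x)$ and $\Phi\tilde P(\xi)$ are holomorphic inside the contour. The first fact and (3) show that $h_a$ solves (2). The second shows that $H^a\mapsto h_a$ defines an $\mathcal R$-linear map $E\mapsto h_E$ on $K$.

The series defining $h_a$ has poles at roots of unity. The next lemma corrects $h_a$ so that it continues across $|q|=1$.

**Lemma 3:** *For $0\le a\le k-1$ there is a solution $Z_a$ of (2), holomorphic on $\mathcal S_L$, with $|Z_a|\le e^{C/|\hbar|}$ for some $C$. On $\mathcal S_L\cap\mathcal N$ it is given by*
$$Z_a=-\nu\oint\Phi(w)\,e^{2\pi iu_aw}J(q^w)\,\tilde J_a(\xi)\,dw, \tag{15}$$
$$\tilde J_a=I_{k-\ell}(\tilde q^{\,a}X_2)\big|_{H=\xi^{-1}}\quad(\Re\hbar<0),\qquad \tilde J_a=\big(I_\ell(\tilde q^{\,k-1-a}X_1)\big)^*\big|_{H=\xi}\quad(\Re\hbar>0).$$

**Lemma 4:** *Let $\eta>0$, and let $\Im u$ be sufficiently large in terms of $k$ and $\eta$. Then $h_a\sim\hat f(\lambda_a)$ as $\hbar\to0$ in $\mathcal N$ with $|\omega_a-\arg\hbar|\le\pi-\eta$.*

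We now construct the exceptional collection. Since $2\Re u\notin\mathbf Z$, no sum $\omega_a+\omega_b$ lies in $2\pi\mathbf Z$. So there are $k$ consecutive integers $a$ with $|\omega_a|<\pi$, and their values $|\omega_a|$ are distinct and positive.

Number these integers $a_1,\dots,a_k$ so that $r_j=|\omega_{a_j}|$ decreases. Then $\{a_j,\dots,a_k\}$ is an interval of integers. Its smallest element is $a_j$ if $\omega_{a_j}>0$, and its largest element is $a_j$ if $\omega_{a_j}<0$. Put
$$E_j=\mathcal O(a_j)\ \text{ if }\omega_{a_j}>0,\qquad E_j=\Omega^{k-j}(a_j)[k-j]\ \text{ if }\omega_{a_j}<0 . \tag{16}$$
In the second case the Koszul complex shows that $E_j$ is the left mutation of $\mathcal O(a_j)$ through the $k-j$ preceding line bundles. Hence $(E_1,\dots,E_k)$ is a full exceptional collection, obtained by mutations from $k$ consecutive line bundles.

We write $\hat f_j=\hat f(\lambda_{a_j})$ and $V_j=V(\lambda_{a_j})$. We define $A\in GL_k(\mathcal R)$ and the solutions $Y_{L,j}$ by
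$$[E_j]=\sum_{a=0}^{k-1}A_{aj}H^a,\qquad Y_{L,j}=\sum_{a=0}^{k-1}A_{aj}Z_a . \tag{17}$$

**Proposition 1:** *We have $Y_{L,j}\sim\hat f_j$ on the whole sector $\mathcal S_L$.*

**Proof:** We first treat the four rays $\arg\hbar=\pm\epsilon,\ \pi\pm\epsilon$. On these rays
$$\Re\big(V(\lambda_a)/\hbar\big)=-\frac{k|\lambda_0|}{|\hbar|}\Big(\cos(\omega_a-\arg\hbar)+O(|\lambda_0|)\Big). \tag{18}$$
By (7), the numbers $\cos r_j$ are separated from each other and from $\pm1$ by a constant depending only on $k,\delta$. Both $\epsilon$ and $|\lambda_0|$ are small compared with this constant.

*a) We have $h_{E_j}\sim\hat f_j$ on the four rays.* If $\omega_{a_j}>0$, Lemma 4 applies directly. Suppose $\omega_{a_j}=-r_j$. Let $e_i$ be the elementary symmetric functions of $t_1,\dots,t_k$. The Koszul complex gives two expressions:
$$h_{E_j}=\sum_{i=0}^{k-j}(-1)^ie_i\,h_{a_j-i}=-\sum_{i=k-j+1}^{k}(-1)^ie_i\,h_{a_j-i}.$$

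Near $\arg\hbar=0$ we use the first. The terms with $i>0$ have $|\omega_{a_j-i}|<r_j$. By Lemma 4 and (18), they are exponentially smaller than $h_{a_j}\sim\hat f_j$.

Near $\arg\hbar=\pi$ we use the second. The terms with $i<k$ have $r_j<\omega_{a_j-i}<2\pi-r_j$. They are exponentially smaller than the last term $(-1)^{k-1}h_{a_j-k}$, which is asymptotic to $\hat f_j$ by (14).

*b) We have $Y_{L,j}\sim\hat f_j$ on the four rays.* By (8), $\tilde J_a-1=O(e^{-c/|\hbar|})$ for $|w|\le1/10$. In (15) we may replace $\tilde J_a$ by its remainder modulo $\prod_i(1-t_i\xi)$. So $Y_{L,j}-h_{E_j}$ is a combination of finitely many $h_b$ with coefficients $O(e^{-c/|\hbar|})$.

On each ray, Lemma 4 covers $k$ consecutive indices, and the corresponding line bundles generate $K$. Hence every $h_b$ is $O(e^{2k|\lambda_0|/|\hbar|})$. Since $|V_j|<2k|\lambda_0|$, the difference is negligible once $4k|\lambda_0|<c$.

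*c) The whole sector.* For each $N$, consider $\hbar^{-N}$ times the difference between $e^{-V_j/\hbar}Y_{L,j}$ and the first $N$ terms of its expected expansion. It is bounded on the four rays. By Lemma 3 it is $O(e^{C'/|\hbar|})$ between them. Consecutive rays form angles smaller than $\pi$, so the Phragmén–Lindelöf principle shows that it is bounded on $\mathcal S_L$. $\square$

## 4. Computation of $S$

**Proposition 2:** *For $|\arg\hbar-\pi|\le\epsilon$ we have $B(Z_a^*,Z_b)=(-1)^{\ell+1}G_{ab}$.*

**Proof:** Let $F$ and $F'$ be functions such that $F(w)P(q^w)$ and $F'(w')P(q^{-w'})$ are holomorphic on the closed disc of radius $1/10$. Consider the solutions
$$f=\oint F(w)\,Q^wJ(q^w)\,dw,\qquad h=\oint F'(w')\,Q^{w'}J^*(q^{-w'})\,dw' .$$
We claim that
$$B(h,f)=-\frac1\hbar\oint F(w)F'(-w)P(q^w)\,dw . \tag{19}$$

The terms of degree $0$ of the two series contribute
$$\oint\!\!\oint F(w)F'(w')\,Q^{w+w'}\,x'\,\frac{P(x)-P(x')}{x-x'}\,dw\,dw',\qquad x=q^w,\quad x'=q^{-w'}.$$
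Shrink the $w'$-contour to radius $1/20$. The part containing $P(x')$ is then holomorphic in $w'$, and gives zero. The part containing $P(x)$ has a single pole in $w$, at $w=-w'$, and gives the right side of (19).

Under $u\mapsto u+n\tau$, the contribution of the remaining terms is $O(|q|^ne^{n|\hbar|/5})$, which tends to $0$ as $n\to+\infty$. Since $B(h,f)$ is $\sigma$-invariant, (19) follows.

The quantities $X_1$ and $X_2$ are $\sigma$-invariant, so they can be treated as constants, and (19) applies to (15). We take $\arg(-\hbar)=\arg\hbar-\pi$. From (10) and the definitions,
$$\gamma(w)\,\gamma^*(-w)\,(1-x)=-2\pi i\hbar\,\frac{(\tilde q\xi^{-1};\tilde q)_\infty}{(\xi;\tilde q)_\infty},\qquad g(w)\,g^*(-w)=x,\qquad \nu\nu^*=(-2\pi i\hbar)^{1-k}.$$
With $H=\xi^{-1}$, these identities give
$$\Phi(w)\,\Phi^*(-w)\,P(x)=(-1)^\ell(-2\pi i\hbar)^k\,\frac{\Lambda_\infty}{\bar\Lambda_\infty\prod_i(1-t_i\xi)} .$$
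Since $dw=d\xi/(2\pi i\xi)$, we obtain
$$B(Z_a^*,Z_b)=(-1)^\ell\sum_{\xi\in\{t_i^{-1}\}}\operatorname{Res}\ \frac{\Lambda_\infty}{\bar\Lambda_\infty}\,\frac{H^{b-a}\,I_\ell(\tilde q^{\,k-1-a}X_1)\,I_{k-\ell}(\tilde q^{\,b}X_2)}{\prod_i(1-t_i\xi)}\frac{d\xi}\xi .$$
By (4), this is $(-1)^{\ell+1}G_{ab}$. $\square$

We use two classical facts (see [LR]).

- *The Ramis–Sibuya theorem.* Suppose bounded holomorphic functions are given on sectors covering a punctured disc, and differ by $O(e^{-c'/|\hbar|})$ on the overlaps, with $c'>0$. Then they have a common Gevrey-1 asymptotic expansion.
- *Watson's theorem.* On a sector of opening greater than $\pi$, a function with a Gevrey-1 expansion is determined by that expansion, and is its Borel sum.

**Theorem 1:** *Let $k\ge2$ and $0\le\ell\le k$, and let $Q$ satisfy (7).*

*(i) The formal solutions $\hat f_1,\dots,\hat f_k$ of (2) are Borel summable in the directions $\arg\hbar=\pi/2$ and $3\pi/2$. The sums form two bases of solutions, $Y_L$ on $\mathcal S_L$ and $Y_R$ on $\mathcal S_R$, written as row vectors. The basis $Y_L$ is expressed through the $J$-function by (15) and (17).*

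*(ii) On the overlap where $|q|<1$,*
$$Y_L=Y_R\,S,\qquad s_{ij}=\chi_{\tilde q}(E_i,E_j),$$
*where $(E_1,\dots,E_k)$ is the full exceptional collection (16).*

*(iii) On the overlap where $|q|>1$, we have $Y_L=Y_R\,S(-\hbar)^\dagger$.*

**Proof:** Put $x_i=e^{y(\lambda_{a_i})}$. These numbers are distinct, and $\partial_uV_i=2\pi i\,y(\lambda_{a_i})$. Apply Proposition 1 with weights $-\alpha$. It shows that on $\mathcal S_R$ the matrix
$$\big(e^{V_i/\hbar}\,Y_{L,i}^*(u-m\tau)\big)_{i,m}$$
has an asymptotic expansion in powers of $\hbar$. Up to nonzero row factors, its leading term is the invertible Vandermonde matrix $(x_i^m)$.

By Lemma 1 there are holomorphic solutions $Y_{R,j}$ on $\mathcal S_R$ with
$$B(Y_{L,i}^*,Y_{R,j})=(-1)^{\ell+1}\delta_{ij}. \tag{20}$$
Inverting the above matrix shows that each $e^{-V_j/\hbar}Y_{R,j}$ has an asymptotic expansion on $\mathcal S_R$.

Near the negative real axis, Proposition 2 and (17) give $B(Y_{L,i}^*,Y_{L,j})=(-1)^{\ell+1}(A^\dagger GA)_{ij}$. By (20), this means
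$$Y_L=Y_RS,\qquad S=A^\dagger GA=\big(\chi_{\tilde q}(E_i,E_j)\big).$$
Near the positive real axis, the symmetry in Lemma 1 gives
$$B(Y_{L,i}^*,Y_{L,j})=\big(B(Y_{L,j}^*,Y_{L,i})\big)^*=(-1)^{\ell+1}s_{ji}^* .$$
This is the relation in (iii).

It remains to identify $Y_L$ and $Y_R$ with the Borel sums. Near the negative real axis, (8) gives
$$s_{ij}=\chi(E_i,E_j)+O(e^{-c/|\hbar|}).$$
The matrix $(\chi(E_i,E_j))$ is upper triangular with $1$ on the diagonal. For $i<j$ we have $\cos r_i<\cos r_j$, so $e^{(V_i-V_j)/\hbar}$ is exponentially small by (18). Moreover $|V_i-V_j|<4k|\lambda_0|<c$ for all $i,j$. Hence
$$e^{(V_i-V_j)/\hbar}(s_{ij}-\delta_{ij})$$
is exponentially small for all $i,j$. Replacing $\hbar$ by $-\hbar$ gives the same statement for $S(-\hbar)^\dagger$ near the positive real axis.

So $e^{-V_j/\hbar}Y_{L,j}$ and $e^{-V_j/\hbar}Y_{R,j}$ are bounded, and differ by exponentially small terms on both overlaps. By the Ramis–Sibuya theorem they have a common Gevrey-1 expansion. By Proposition 1 this expansion is $e^{-V_j/\hbar}\hat f_j$. Both sectors have opening $\pi+2\epsilon$, so Watson's theorem proves (i). $\square$

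## 5. Reduction of $S$ to "canonical" form

Let $S^0=(\chi(E_i,E_j))$ be the constant term of $S$. A braid $\beta$ acts on the exceptional collection by mutations. The corresponding change of basis transforms $S^0$ into $A^\beta S^0(A^\beta)^\dagger$. Here $A^\beta$ is the product of the usual elementary matrices, computed from $S^0$ (see [Gu, Section 6]).

**Theorem 2:** *There are a braid $\beta$ and a diagonal matrix of signs $\mathcal I$, both independent of $X_1$ and $X_2$, such that*
$$\mathcal IA^\beta\,S\,(\mathcal IA^\beta)^\dagger=G ,$$
*where $G$ is the matrix (6). For $\alpha=0$, the entries of $S$ and $G$ belong to $\mathbf Z[[X_1,X_2]]$, and*
$$G_{ab}\big|_{X_1=X_2=0}=\binom{k-1+b-a}{k-1}.$$

**Proof:** The collection (16) is a mutation of $k$ consecutive line bundles. The left mutation of $\mathcal O(a)$ through the $k-1$ preceding line bundles is $\mathcal O(a-k)[k-1]$. So all such collections are mutations of $(\mathcal O,\dots,\mathcal O(k-1))$, up to shifts.

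Hence $(A^\dagger)^{-1}=\mathcal IA^\beta$ for some $\beta$ and $\mathcal I$. Now use $S=A^\dagger GA$ and (6). $\square$

## 6. Relation with quantum cohomology

Let $\alpha=0$. Fix $\Re u$ and $z=-\lambda_0/\hbar$, and let $\hbar\to0$ along the negative real axis. Then
$$\sigma=e^{\hbar z\partial_z/k},\qquad Q=(-1)^\ell(-z\hbar)^k,$$
so (2) tends to (1). By (13), the solutions $h_a/\nu$ tend to the Mellin–Barnes integrals of $\Gamma(-w)^k$ used in [Gu].

In the same limit $X_1$ and $X_2$ tend to $0$, and $S$ tends to $S^0$. Thus Theorem 2 degenerates to Guzzetti's theorem. All the other coefficients of $S$ are invisible in the confluence.

## Appendix 1: Proofs of Lemmas 2, 3 and 4

**Proof of Lemma 2.** Let $\Re\hbar<0$ and $y=\hbar w$. Put $D(v)=L(y+v)-L(v)$. Since $1-e^y=-ye^{L(y)}$,
$$\prod_{m=1}^M\frac{1-q^mx}{1-q^m}=\prod_{m=1}^M\Big(1+\frac wm\Big)\ \exp\sum_{m=1}^MD(m\hbar).$$
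The first product on the right is asymptotic to $M^w/\Gamma(1+w)$ as $M\to\infty$.

The function $L$ is holomorphic on the union of the left half-plane and the disc of radius $2\pi$. On the ray $\hbar\mathbf R_+$ we have $D^{(n)}(v)=O((1+|v|)^{-n-1})$, uniformly in $y$ and $\arg\hbar$. Also
$$\int_0^{M\hbar}D=-\int_0^yL-y\log(-M\hbar)+o(1)\qquad(M\to\infty).$$
The Euler–Maclaurin formula therefore gives
$$\frac{(qx;q)_\infty}{(q;q)_\infty}=\frac{(-\hbar)^{-w}}{\Gamma(1+w)}\,e^{\Psi_0(y,\hbar)},$$
where $\Psi_0$ has the stated expansion.

By (10), $\phi_0=(q;q)_\infty/\big(2\pi i(\tilde q;\tilde q)_\infty\big)$. The reflection formula reads
$$\frac{2\pi i\,(-\hbar)^{-w}}{\Gamma(1+w)(1-\xi)}=\Gamma(-w)\,\hbar^{-w}.$$
The remaining factor $(\tilde q;\tilde q)_\infty/(\tilde q\xi;\tilde q)_\infty$ of $\gamma$ is exponentially close to $1$, because $|s|\le1/2\pi<\cos(2\pi/5)$. This proves the lemma for $\Re\hbar<0$.

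For $\Re\hbar>0$, apply the same formula at $(-w,-\hbar)$ and use the second half of (10). Up to an exponentially small term, we get $\Psi=-\Psi_0(y,-\hbar)-L(y)$. This has the same expansion. $\square$

**Proof of Lemma 3.**

*a) The series.* Let $\hbar\in\mathcal N$, $|w|\le1/10$ and $m\ge1$. The real part of $\hbar(m+w+\alpha_i)$ has the sign of $\Re\hbar$, and modulus at least $m|\hbar|/6$. Since $0\le\ell\le k$, it follows that $|P(q^mx)|\ge(1-e^{-m|\hbar|/6})^k$. Hence
$$|P(qx)\cdots P(q^mx)|^{-1}\le e^{C_1/|\hbar|}, \tag{21}$$
where $C_1$ depends only on $k$. With (8) and Lemma 2, this shows that the right side of (15) is holomorphic on $\mathcal S_L\cap\mathcal N$ and bounded by $e^{C/|\hbar|}$. It solves (2), since $\tilde J_a$ is $\sigma$-invariant.

By (12), it equals $-\nu$ times the sum of the residues of $\Phi e^{2\pi iu_aw}$ at all the points $m+n/\tau-\alpha_i$ with $m,n\ge0$. Indeed, substitution of $e^{2\pi iu_a/\tau}=X_2\,\tilde q^{\,a-k+\ell}=X_1^{-1}\tilde q^{\,a+1-k+\ell}$ gives, in both half-planes,
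$$\sum_{n\ge0}\frac{e^{2\pi inu_a/\tau}}{\tilde P(\tilde q^{-1}\xi)\cdots\tilde P(\tilde q^{-n}\xi)}=\tilde J_a(\xi).$$

*b) The integral.* For $|\arg\tau|\le\pi/8$ define
$$Z_a=\frac\nu{2\pi i}\int\Phi(w)\,e^{2\pi iu_aw}dw, \tag{22}$$
where $s=\tau w$ runs upwards along the two rays $-\frac12+e^{\pm\pi i/4}\mathbf R_+$. All poles lie to the right of this contour.

Move the ends of the contour in (9) to the rays $\arg v=\pi/3$ and $\arg v=2\pi/3$, joined by an arc of the unit circle. No pole is crossed. Let $s$ be within $2|\tau|$ of the sector $\pi/4\le\arg(s+\frac12)\le3\pi/4$. The integrand of (9) is then $O(|\tau|^{-1}e^{-|v|/5})$, so $\log\phi(s)=O(1/|\tau|)$ uniformly.

This bounds $\phi$ by $e^{C/|\tau|}$ on the upper ray of (22). By (11), it bounds $\phi g$ in the same way on the lower ray. The same bound holds for $g$ on the upper ray, for $g^{-1}$ on the lower ray, and for $\phi_0^{-1}$. Also $\prod_ig(w+\alpha_i)=g^ke^{\pi i\tau\sum\alpha_i^2}$. Since $0\le\ell\le k$, we obtain $|\Phi|\le e^{C/|\tau|}$ on the whole contour.

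For large $\Im u$, the argument of $u_a$ is within $\pi/16$ of $\pi/2$. So $e^{2\pi iu_as/\tau}$ decays exponentially along both rays. Hence (22) is holomorphic and bounded by $e^{C/|\hbar|}$.

*c) Agreement.* The two domains cover $\mathcal S_L$, and overlap for $\pi/10\le|\arg\tau|\le\pi/8$. Fix such a $\tau$, say with $\Im\tau>0$. Let $s$ lie in the wedge to the right of the contour, at a fixed positive distance from $\mathbf Z+\tau\mathbf Z$.

By (10), $\phi$ is bounded for $\Im s\ge0$. By (10) and (11), $\phi g$ is bounded for $\Im(s/\tau)\le0$. In the wedge, $g=O(e^{C|s|})$ where $\Im(s/\tau)\ge0$, and $g^{-1}=O(e^{C|s|})$ where $\Im s\le0$. So both $\phi$ and $\phi g$ are $O(e^{C|s|})$ in the whole wedge. For $\Im\tau<0$, exchange the roles of $\Im s$ and $\Im(s/\tau)$.

Hence $\Phi=O(e^{C|s|})$ away from the lattices translated by $-\tau\alpha_i$. If $\Im u$ is large enough in terms of $\tau$, we can close the contour of (22) to the right, and (22) equals (15) by a). Both sides are holomorphic in $u$, so they agree for all $u$ in (7). $\square$

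**Proof of Lemma 4.** Write
$$\lambda=\lambda_a,\qquad N=|\lambda/\hbar|,\qquad \vartheta=\omega_a-\arg\hbar,\qquad M=\lfloor1/(2|\hbar|)\rfloor .$$
By (12), $-h_a/\nu$ is the sum of the residues of $\Phi e^{2\pi iu_aw}$ at the points $m-\alpha_i$, $m\ge0$. By (21), for small $Q$ the terms with $m>M$ contribute $O(e^{-1/|\hbar|})$. This is negligible compared with $e^{V/\hbar}$.

The other terms give an integral over a closed contour. Put $w=-N\zeta$. By (13), the exponential part of the integrand is
$$\exp N\big(k\psi(\zeta)+O(|\lambda||\zeta|^2)\big),\qquad \psi(\zeta)=\zeta\log\zeta-\zeta-i\vartheta\zeta . \tag{23}$$
The critical point of $\psi$ is $e^{i\vartheta}$.

*a) The path.* For $|\vartheta|\le\pi/2$, take the right half of the unit circle, together with the horizontal half-lines going left from $\pm i$. For $\vartheta>\pi/2$, stop the arc at $e^{i(\pi-\vartheta)}$ and start the upper half-line there; it passes through $e^{i\vartheta}$. For $\vartheta<-\pi/2$, take the mirror image. In each case, close the path by a vertical segment at $\Re w=M+\frac12$. On the resulting contour $|y|\le3/4$, so (13) is valid.

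The horizontal derivative of $\Re\psi$ is $\log|\zeta|$. Along $\zeta=e^{i\theta}$ its derivative is $-(\theta-\vartheta)\cos\theta$. So $\Re\psi$ decreases strictly along the path in both directions from $e^{i\vartheta}$. The path is differentiable at this point, and therefore passes from one descending sector to the other.

*b) The distant part.* Stirling's formula and the reflection formula show that (23) bounds the integrand, up to a power of $|\hbar|$, on the half-lines and on the closing segment. There $|\Im\zeta|\le1$ and $|\lambda||\zeta|\le1$. For large $|\zeta|$ we also have
$$\Re\psi\le-|\zeta|\log|\zeta|+O(|\zeta|).$$
Hence there is $\zeta_0$, independent of $\lambda$, such that the part $|\zeta|\ge\zeta_0$ contributes $O(e^{-3kN})$. This is negligible.

*c) The compact part.* On $|\zeta|\le\zeta_0$, the phase in (23) is a holomorphic perturbation of $k\psi$ of size $O(|\lambda|)$. For small $\lambda$ we can modify the path in a small disc around $e^{i\vartheta}$, so that it follows the line of steepest descent through the perturbed critical point. The real part of the phase remains strictly smaller on the rest of the path.

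Laplace's method now gives the expansion $\hat f(\lambda)$. The branch of the Gaussian factor varies continuously with $\vartheta$, and at $\vartheta=0$ it gives $c_0=k^{-1/2}+O(\lambda)$. All estimates are uniform for $|\vartheta|\le\pi-\eta$, by compactness. $\square$

## Appendix 2: Examples

We take $\ell=0$ and $\alpha=0$. For $\mathbf{CP}^1$, modulo terms of degree $3$ in $X_1,X_2$,
$$G=\begin{pmatrix}1+3X_2-4X_1X_2&2-4X_1X_2\\ 2X_2-2X_1X_2&1+X_1+X_1^2-4X_1X_2\end{pmatrix}.$$
For $\mathbf{CP}^2$, modulo terms of degree $2$,
$$G=\begin{pmatrix}1-10X_2&3&6\\-6X_2&1&3\\-3X_2&0&1+X_1\end{pmatrix}.$$
The deformed matrices are no longer triangular.

As a check, in both examples $\det G$ agrees, to the order shown, with $(X_2;\tilde q)_\infty/(X_1;\tilde q)_\infty$. This is the Stokes factor of Faddeev's function for the equation $\Delta(qQ)=(1-Q)\Delta(Q)$, which up to the sign of $Q$ is the equation of the Casorati determinant.
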